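\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A Short Proof For The Maximal Square Function]
{A Short Proof Of The $H^{1/4}$ Estimate For The Schr\"odinger
Maximal Square Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B25, 35Q41}
\keywords{Schr\"odinger maximal estimate, spherical means, Bessel heat kernel.}

\begin{abstract}
Gigante and Soria proved that the maximal function formed with the quadratic
spherical means of a free Schr\"odinger wave maps $\dot H^{1/4}(\Rset^n)$ into
$L^2$ of the unit ball, with a bound independent of $n$. We give a short proof
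which needs no asymptotic expansion of Bessel functions and no estimate near
their turning point. The times are divided into $33$ classes, in such a way
that the $TT^\ast$ argument for a single class never meets that point.
\end{abstract}

\maketitle

\section{Introduction}

Given a Schwartz function $f\in\mathcal S(\Rset^n)$, write
\[
\|f\|_{\dot H^{1/4}}^2=\int_{\Rset^n}|\widehat f(\xi)|^2|\xi|^{1/2}\de\xi,
\qquad
S_tf(x)=\int_{\Rset^n}\widehat f(\xi)\,\e^{2\pi\ii(x\cdot\xi-t|\xi|^2)}\de\xi
\]
for its homogeneous Sobolev norm and its free Schr\"odinger evolution.

Carleson's problem asks for the exponents $\alpha$ such that $S_tf\to f$ almost
everywhere, as $t\to0^+$, for all $f$ in the Sobolev space $H^\alpha(\Rset^n)$.
On the line the answer is $\alpha\ge1/4$, by Carleson \cite{C} and Dahlberg and
Kenig \cite{DK}. Prestini \cite{P} showed that $1/4$ is also enough for radial
data in $\Rset^n$. For general data and $n\ge2$ the threshold is the larger
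number $n/(2n+2)$, by Bourgain \cite{B}, Du, Guth and Li \cite{DGL}, and Du and
Zhang \cite{DZ}; the endpoint case has been announced in \cite{O}.

The exponent $1/4$ is recovered if one first averages over spheres. Let
$\sigma$ be the surface measure on $S^{n-1}$ (the counting measure if $n=1$),
and set
\[
Q^\ast f(x)=\sup_{t>0}\left(\frac1{\sigma(S^{n-1})}
\int_{S^{n-1}}|S_tf(|x|\omega)|^2\de\sigma(\omega)\right)^{1/2}.
\]
Our purpose is to give a short proof of the following result of \cite{GS}.

\begin{theorem}[Gigante and Soria]\label{main}
For all $n\ge1$ and all $f\in\mathcal S(\Rset^n)$,
\[
\int_{|x|\le1}|Q^\ast f(x)|^2\de x\le C\|f\|_{\dot H^{1/4}}^2,
\]
where $C$ depends neither on $f$ nor on $n$.
\end{theorem}

As in \cite{GS}, convergence on almost every sphere is a consequence.

\begin{corollary}
Let $f\in H^{1/4}(\Rset^n)$ and $x_0\in\Rset^n$. The functions $S_tf$ have
representatives such that, for almost every $r>0$,
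$S_tf(x_0+r\,\cdot)\to f(x_0+r\,\cdot)$ in $L^2(S^{n-1})$ as $t\to0^+$.
\end{corollary}

\noindent{\bf Proof.}
Translate $x_0$ to the origin and write $f=\sum f_m$, with $f_m\in\mathcal S$
and $\sum\|f_m\|_{H^{1/4}}<\infty$. Theorem \ref{main} and its dilates give
$\sum Q^\ast f_m<\infty$ almost everywhere. Hence, for almost every $r$, the
series $\sum S_tf_m(r\,\cdot)$ converges in $L^2(S^{n-1})$ uniformly in
$t\ge0$. Its sum is continuous in $t$ and represents $S_tf$.
\qed

\medskip

We begin the proof of Theorem \ref{main} with the reduction to one variable
used in \cite{GS}. From now on $C$ stands for an absolute constant, and the
order $\nu$ is either $-1/2$ or a nonnegative real number. Put
$\widetilde J_\nu(s)=\sqrt s\,J_\nu(s)$. For each fixed $\nu$ this function is
bounded on $(0,\infty)$, a fact needed only to justify absolute convergence.
For $g\in L^1(0,\infty)$ define
\[
U_\nu^tg(r)=\int_0^\infty\e^{-\ii ts^2}\widetilde J_\nu(rs)g(s)\de s,
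\qquad
U_\nu^\ast g(r)=\sup_{t\in\Rset}|U_\nu^tg(r)|,
\]
and let $\|g\|^2=\int_0^\infty|g(s)|^2s^{1/2}\de s$.

Take an orthonormal basis $\{Y_k\}$ of $L^2(S^{n-1})$ consisting of real
spherical harmonics, of degrees $m_k$, and set $\nu(k)=m_k+(n-2)/2$. The
functions
\[
g_k(s)=s^{(n-1)/2}\int_{S^{n-1}}\widehat f(s\eta)Y_k(\eta)\de\sigma(\eta)
\]
are integrable, and $\sum_k\|g_k\|^2=\|f\|_{\dot H^{1/4}}^2$. The classical
identity
\[
\int_{S^{n-1}}\e^{2\pi\ii\lambda\omega\cdot\eta}Y_k(\omega)\de\sigma(\omega)
=2\pi\,\ii^{m_k}\lambda^{1-n/2}J_{\nu(k)}(2\pi\lambda)Y_k(\eta),
\qquad\lambda>0,\ |\eta|=1
\]
(see \cite[Chapter IV, \S3]{SW}; for $n=1$ it is the elementary expression of
$J_{\pm1/2}$) yields
\[
r^{(n-1)/2}\int_{S^{n-1}}S_tf(r\omega)Y_k(\omega)\de\sigma(\omega)
=\sqrt{2\pi}\,\ii^{m_k}\,U_{\nu(k)}^{2\pi t}g_k(2\pi r).
\]
So, by polar coordinates and Parseval's identity on the sphere,
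\begin{equation}\label{modes}
\int_{|x|\le1}|Q^\ast f(x)|^2\de x
\le\sum_k\int_0^{2\pi}|U_{\nu(k)}^\ast g_k(r)|^2\de r.
\end{equation}
It is therefore enough to prove that
\begin{equation}\label{goal}
\int_1^2|U_\nu^\ast g(r)|^2\de r\le C\|g\|^2.
\end{equation}
Indeed, $G(s)=R^{-1}g(s/R)$ satisfies $U_\nu^\ast G(r)=U_\nu^\ast g(Rr)$ and
$\|G\|^2=R^{-1/2}\|g\|^2$, so that \eqref{goal} implies
$\int_R^{2R}|U_\nu^\ast g|^2\le CR^{1/2}\|g\|^2$. Summing over
$R=\pi,\pi/2,\pi/4,\dots$ and using \eqref{modes}, we obtain the theorem.

Fix $\nu$ and $g$. Since $U_\nu^tg(r)$ is bounded and continuous in $(t,r)$,
there is a measurable function $t(r)$ with
$U_\nu^\ast g(r)\le2|U_\nu^{t(r)}g(r)|$: take the first suitable time in an
enumeration of the rationals. The main step is to partition $[1,2]$ into the
sets
\[
E_j=\{r\in[1,2]:\lfloor8\nu\,t(r)\rfloor\equiv j\pmod{33}\},
\qquad j=1,\dots,33.
\]
If $r$ and $\rho$ lie in the same $E_j$, the two integer parts are equal or
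differ by at least $33$. Thus $|8\nu(t(r)-t(\rho))|$ is smaller than $1$ or
larger than $32$, and
\begin{equation}\label{gap}
\nu\,|t(r)-t(\rho)|\notin[1/8,\,4]\qquad\text{for all }r,\rho\in E_j.
\end{equation}
Inequality \eqref{goal} will follow once we bound each of the $33$ operators
\[
T_\nu^jg(r)=U_\nu^{t(r)}g(r),\qquad r\in E_j.
\]

Let us explain the role of \eqref{gap}. The difficulty of the theorem is the
uniformity in $\nu$, since $\widetilde J_\nu(s)$ is as large as $\nu^{1/6}$ at
its turning point $s\approx\nu$. Gigante and Soria cut $\widetilde J_\nu$ into
six pieces by means of Barcel\'o's uniform asymptotic formula, and then carry
out a detailed analysis of the resulting oscillatory integrals. Theirs is the
only earlier proof we know; Miao, Zhang and Zheng \cite{MZZ}, for instance,
quote its conclusion in their work on inverse square potentials. We leave
$\widetilde J_\nu$ whole, so that the $TT^\ast$ kernel can be expressed exactly
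through the Bessel heat kernel at complex times. There the turning point
matters only when $\nu|t(r)-t(\rho)|$ is comparable to $1$, which is just what
\eqref{gap} forbids.

The separate ingredients are all known. Linearization followed by $TT^\ast$ is
the Kolmogorov--Seliverstov--Plessner method, used for this problem in
\cite{C} and \cite{KR}. Writing a negative power as an integral of the heat
semigroup is a standard device. The sets $E_j$ come from the familiar periodic
colouring of the line which avoids an interval of distances; see Eggleton,
Erd\H{o}s and Skilton \cite{EES}. Section 2 adapts to complex arguments the
usual way of estimating Bessel functions from Schl\"afli's integral (see, for
example, \cite{G}). What appears to be new is the use of the colouring to
avoid the turning point.

We shall quote two exact formulas involving the modified Bessel function
$I_\nu$. The first is Weber's integral \cite[\S13.31]{W}: for $r,\rho>0$ and
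$\operatorname{Re}z>0$,
\begin{equation}\label{weber}
W_z(r,\rho):=\int_0^\infty\e^{-zs^2}\widetilde J_\nu(rs)
\widetilde J_\nu(\rho s)\de s
=\frac{\sqrt{r\rho}}{2z}\,\e^{-(r^2+\rho^2)/(4z)}
I_\nu\Big(\frac{r\rho}{2z}\Big).
\end{equation}
The second is Schl\"afli's integral \cite[\S6.22]{W}: for
$\operatorname{Re}\zeta>0$,
\begin{equation}\label{schlafli}
\pi I_\nu(\zeta)=\int_0^\pi\e^{\zeta\cos\theta}\cos(\nu\theta)\de\theta
-\sin(\nu\pi)\int_0^\infty\e^{-\zeta\cosh u-\nu u}\de u.
\end{equation}
The remaining tool is the textbook first and second derivative test
\cite[Chapter VIII, \S1.2]{S}.

\begin{lemma}[Van der Corput]\label{vdc}
Let $\phi$ and $\psi$ be smooth real functions on a compact interval $I$, with
$\psi$ monotone and $0\le\psi\le1$. Assume that $|\phi^{(k)}|\ge\lambda>0$ on
$I$, where either $k=2$, or $k=1$ and $\phi'$ is monotone. Then
$\left|\int_I\e^{\ii\phi}\psi\right|\le C\lambda^{-1/k}$.
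\end{lemma}

\section{Boundedness of $\zeta^{1/2}\e^{-\zeta}I_\nu(\zeta)$}

The only uniform information we need about Bessel functions is their size
away from the points $\zeta=\pm\ii\nu$.

\begin{proposition}\label{bessel}
Let $\zeta=a+\ii b$ with $a>0$. If $|b|\le a$, or $|b|\ge2\nu$, or
$|b|\le\nu/2$, then
\[
|\e^{-\zeta}I_\nu(\zeta)|\le C|\zeta|^{-1/2}.
\]
\end{proposition}

\noindent{\bf Proof.}
The claim is clear for $I_{-1/2}(\zeta)=\sqrt{2/(\pi\zeta)}\cosh\zeta$, so let
$\nu\ge0$. By \eqref{schlafli} it suffices to bound by $C|\zeta|^{-1/2}$ the
integrals
\[
A_\pm=\int_0^\pi\e^{\ii(b\cos\theta\pm\nu\theta)}\,
\e^{-a(1-\cos\theta)}\de\theta,
\qquad
B=\int_0^\infty\e^{-\ii b\cosh u}\,\e^{-a(1+\cosh u)-\nu u}\de u.
\]
If $|b|\le a$, take absolute values inside: each integral is at most
$\int_0^\infty\e^{-au^2/5}\de u\le Ca^{-1/2}$, as required.

If $|b|>a$, we need the bound $C|b|^{-1/2}$. The amplitudes are decreasing and
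take values in $[0,1]$, so Lemma \ref{vdc} is available. Its case $k=2$ takes
care of $B$ (truncate and pass to the limit) and of the parts of $A_\pm$ over
$[0,\pi/3]$ and $[2\pi/3,\pi]$, because there the second derivative of the
phase has modulus at least $|b|/2$. On each half of $[\pi/3,2\pi/3]$ the first
derivative $\phi'(\theta)=-b\sin\theta\pm\nu$ is monotone, and
\[
|\phi'|\ge\frac{\sqrt3}2|b|-\nu\ge\frac{|b|}3\quad\text{if }|b|\ge2\nu,
\qquad
|\phi'|\ge\nu-|b|\ge|b|\quad\text{if }|b|\le\frac\nu2.
\]
By the case $k=1$ and the trivial bound, this interval contributes at most
$C\min(|b|^{-1},1)\le C|b|^{-1/2}$.
\qed

\section{Boundedness of $T_\nu^j$}

We first estimate the kernel for the time differences allowed by \eqref{gap}.

\begin{lemma}\label{kernel}
Let $r,\rho\in[1,2]$ be distinct, and let $\tau\in\Rset$ satisfy
$\nu|\tau|\notin[1/8,\,4]$. Then
\[
\int_0^\infty|W_{\eps+\ii\tau}(r,\rho)|\,\eps^{-3/4}\de\eps
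\le C|r-\rho|^{-1/2}.
\]
\end{lemma}

\noindent{\bf Proof.}
Put $d=|r-\rho|$, $z=\eps+\ii\tau$ and $\zeta=r\rho/(2z)=a+\ii b$. If
$\eps\ge|\tau|$, then $|b|\le a$. If $\eps<|\tau|$, then
\[
\frac1{4|\tau|}\le|b|=\frac{r\rho\,|\tau|}{2(\eps^2+\tau^2)}\le\frac2{|\tau|},
\]
so that $|b|\ge2\nu$ when $\nu|\tau|<1/8$, and $|b|\le\nu/2$ when
$\nu|\tau|>4$. Proposition \ref{bessel} thus applies for every $\eps>0$, and
\eqref{weber} gives
\[
|W_z(r,\rho)|
=\frac{|\e^{-d^2/(4z)}|}{|2z|^{1/2}}\;|\zeta|^{1/2}|\e^{-\zeta}I_\nu(\zeta)|
\le\frac C{|z|^{1/2}}\exp\Big(-\frac{\eps d^2}{4|z|^2}\Big).
\]
Since $\max(\eps,|\tau|)\le|z|\le\sqrt2\max(\eps,|\tau|)$, the integral in the
statement is at most $C$ times
\[
\int_0^{|\tau|}|\tau|^{-1/2}\e^{-\eps d^2/(8\tau^2)}\eps^{-3/4}\de\eps
+\int_{|\tau|}^\infty\e^{-d^2/(8\eps)}\eps^{-5/4}\de\eps,
\]
the first term being absent if $\tau=0$. Substitute $v=\eps d^2/\tau^2$ in the
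first term and $v=d^2/\eps$ in the second. Each is then bounded by
$d^{-1/2}\int_0^\infty\e^{-v/8}v^{-3/4}\de v$.
\qed

\begin{proposition}\label{pieces}
For $j=1,\dots,33$ we have $\|T_\nu^jg\|_{L^2(E_j)}\le C\|g\|$.
\end{proposition}

\noindent{\bf Proof.}
Let $h\in L^2(E_j)$ and
\[
H(s)=\int_{E_j}\e^{-\ii t(r)s^2}\widetilde J_\nu(rs)h(r)\de r.
\]
By Fubini's theorem and the Cauchy--Schwarz inequality,
\[
\left|\int_{E_j}T_\nu^jg(r)\,h(r)\de r\right|^2
=\left|\int_0^\infty g(s)H(s)\de s\right|^2
\le\|g\|^2\int_0^\infty|H(s)|^2s^{-1/2}\de s,
\]
and we must bound the last integral by $C\|h\|_2^2$. Insert the identity
$\Gamma(1/4)\,s^{-1/2}=\int_0^\infty\e^{-\eps s^2}\eps^{-3/4}\de\eps$ and
expand the square:
\begin{align*}
\Gamma(1/4)&\int_0^\infty|H(s)|^2s^{-1/2}\de s
=\int_0^\infty\left(\int_0^\infty\e^{-\eps s^2}|H(s)|^2\de s\right)
\eps^{-3/4}\de\eps\\
&=\int_0^\infty\left(\int_{E_j}\int_{E_j}W_{\eps+\ii(t(r)-t(\rho))}(r,\rho)\,
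h(r)\overline{h(\rho)}\de r\de\rho\right)\eps^{-3/4}\de\eps\\
&\le C\int_{E_j}\int_{E_j}\frac{|h(r)|\,|h(\rho)|}{|r-\rho|^{1/2}}
\de r\de\rho.
\end{align*}
The first equality is Tonelli's theorem. The second is Fubini's theorem for
fixed $\eps$, where the Gaussian factor gives absolute convergence. The
inequality follows from Tonelli's theorem, \eqref{gap} and Lemma \ref{kernel}.
Finally, $2|h(r)||h(\rho)|\le|h(r)|^2+|h(\rho)|^2$ and
$\int_1^2|r-\rho|^{-1/2}\de\rho\le4$, so the last double integral is at most
$4\|h\|_2^2$.
\qed

\medskip

Adding the pieces, we get
\[
\int_1^2|U_\nu^\ast g(r)|^2\de r
\le4\sum_{j=1}^{33}\|T_\nu^jg\|_{L^2(E_j)}^2\le C\|g\|^2.
\]
This is \eqref{goal}, and Theorem \ref{main} is proved.

\begin{thebibliography}{99}

\bibitem{B} J. Bourgain, \emph{A note on the Schr\"odinger maximal function},
J. Anal. Math. \textbf{130} (2016), 393--396.

\bibitem{C} L. Carleson, \emph{Some analytic problems related to statistical
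mechanics}, Euclidean Harmonic Analysis, Lecture Notes in Math. \textbf{779},
Springer, 1980, 5--45.

\bibitem{DK} B. E. J. Dahlberg and C. E. Kenig, \emph{A note on the almost
everywhere behavior of solutions to the Schr\"odinger equation}, Harmonic
Analysis, Lecture Notes in Math. \textbf{908}, Springer, 1982, 205--209.

\bibitem{DGL} X. Du, L. Guth and X. Li, \emph{A sharp Schr\"odinger maximal
estimate in $\Rset^2$}, Ann. of Math. (2) \textbf{186} (2017), 607--640.

\bibitem{DZ} X. Du and R. Zhang, \emph{Sharp $L^2$ estimates of the
Schr\"odinger maximal function in higher dimensions}, Ann. of Math. (2)
\textbf{189} (2019), 837--861.

\bibitem{EES} R. B. Eggleton, P. Erd\H{o}s and D. K. Skilton, \emph{Colouring
the real line}, J. Combin. Theory Ser. B \textbf{39} (1985), 86--100.

\bibitem{GS} G. Gigante and F. Soria, \emph{On the boundedness in $H^{1/4}$ of
the maximal square function associated with the Schr\"odinger equation},
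J. Lond. Math. Soc. (2) \textbf{77} (2008), 51--68. Our comments refer to the
version arXiv:math/0307109 (2003).

\bibitem{G} Z. Guo, \emph{Sharp spherically averaged Strichartz estimates for
the Schr\"odinger equation}, arXiv:1406.2525.

\bibitem{KR} C. E. Kenig and A. Ruiz, \emph{A strong type $(2,2)$ estimate for
a maximal operator associated to the Schr\"odinger equation}, Trans. Amer.
Math. Soc. \textbf{280} (1983), 239--246.

\bibitem{MZZ} C. Miao, J. Zhang and J. Zheng, \emph{Maximal estimates for
Schr\"odinger equation with inverse-square potential}, arXiv:1402.5746.

\bibitem{O} OpenAI, \emph{Endpoint convergence for the planar Schr\"odinger
equation} and \emph{Endpoint pointwise convergence for the Schr\"odinger
equation in higher dimensions}, preprints, September 2026,
\texttt{github.com/openai/math}.

\bibitem{P} E. Prestini, \emph{Radial functions and regularity of solutions to
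the Schr\"odinger equation}, Monatsh. Math. \textbf{109} (1990), 135--143.

\bibitem{S} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods,
Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{SW} E. M. Stein and G. Weiss, \emph{Introduction to Fourier Analysis
on Euclidean Spaces}, Princeton University Press, 1971.

\bibitem{W} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions},
2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
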